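# The spectral action of a globally hyperbolic spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a spectral action for every normally hyperbolic operator on every globally hyperbolic spacetime. It depends only on the eigenvalues of the localized causal propagators, and it has the full Chamseddine–Connes expansion, with Hadamard coefficients in place of heat coefficients. No symmetry, condition at infinity, self-adjointness or choice of time is needed, so squares of Dirac operators are included. We also show that in dimension four the Einstein–Hilbert action is a residue of the zeta function of the causal propagator, and we prove the Weyl law conjectured by Jones and Yazdi.

## 1. Introduction

### 1.1 The problem and previous results

On a closed Riemannian manifold, the spectral action $\operatorname{Tr}h(D^2/\Lambda^2)$ has an expansion in integrated heat coefficients [CC]. The second coefficient gives the Einstein–Hilbert action, which is also a zeta residue [Kas, KW].

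In Lorentzian signature this definition breaks down. The wave operator need not be essentially self-adjoint, even on a geodesically complete globally hyperbolic spacetime [Kam]. The Dirac operator is symmetric only for an indefinite product. The best existing substitutes require special geometry:

- Dang and Wrochna [DW] obtained a spectral action and residue formulas for $\Box_g$ on even-dimensional non-trapping Lorentzian scattering spaces and on ultrastatic spacetimes.
- Dang, Vasy and Wrochna [DVW] treated Dirac operators on small perturbations of Minkowski space. Sadat Kyaee [SK] extended the residue formulas to non-trapping scattering spaces of any dimension and signature.
- Zeitoun [Z] treated non-trapping even asymptotically de Sitter spaces.
- Curvature has been recovered from other spectra on stationary spacetimes [SZ] and on surfaces [FM].

Ronge [R1, §2.1.2] asked for a functional on a general globally hyperbolic spacetime, defined by functional analysis alone and without self-adjointness, whose expansion coefficients are the Hadamard coefficients. He extracted these coefficients from Green's kernels using auxiliary timelike curves [R1, R2], but left the construction of such an action open. We construct one here.

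### 1.2 Results

Let $(M,g)$ be smooth and globally hyperbolic, of dimension $d=n+1\ge2$, and put $q=\lfloor d/2\rfloor$. Let $P=\Box^\nabla+\mathcal E$ be a normally hyperbolic operator on a complex vector bundle $E$. Our sign is $\Box=\partial_t^2-\sum\partial_j^2$ on Minkowski space. Call $P$ *symmetric* if it is formally self-adjoint for a positive definite bundle metric.

Let $G_\mu$ be the retarded minus the advanced Green's operator of $P+\mu$. Let $V^k$ be the Hadamard coefficients of $P$ as in [BGP, R1], so that $V^0(x,x)=1$ and $V^1(x,x)=\frac16\mathrm{scal}-\mathcal E$.

Since $M$ is not compact, an action has to be localized. A function $0\le a\in C_c^\infty(M)$ is a *tame weight* if, in local coordinates,
$$|\partial^\alpha a|\le C_{\alpha,\delta}\,a^{1-\delta}\qquad\text{for all }\alpha\text{ and all }0<\delta<1 .$$
For example, $e^{-1/\phi}$ is tame for any $0\le\phi\in C_c^\infty(M)$. Sums of tame weights are tame, as are their products with positive smooth functions. So there are arbitrarily fine tame partitions of unity. Put
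$$\mathcal V_k=\frac1{(4\pi)^{d/2}k!}\int_M a(x)\operatorname{tr}V^k(x,x)\,d\mathrm{vol}_g,\qquad T_\mu=i\sqrt a\,G_\mu\sqrt a .$$

We will see that $T_\mu$ is compact on $L^2(M;E)$. Its nonzero eigenvalues $\lambda_j(\mu)$, counted with algebraic multiplicity, do not depend on the bundle metric. Let $[\lambda]$ be the one of $\pm\lambda$ with argument in $(-\frac\pi2,\frac\pi2]$, and define
$$\zeta_\mu(s)=\sum_j[\lambda_j(\mu)]^s,\qquad \operatorname{Re}s>n .$$
For symmetric $P$ and real $\mu$ this is $\operatorname{Tr}|T_\mu|^s$.

Call $f\in C_c^\infty(0,\infty)$ *admissible* if $\int f(u)u^l\,du=0$ for $0\le l<q$. Put
$$\hat f(t)=\int e^{-tu}f(u)\,du,\qquad f_k=\int_0^\infty t^{k-d/2}\hat f(t)\,dt .$$

**Theorem A (spectral action).** *Let $P$ be any normally hyperbolic operator, $a$ a tame weight and $f$ admissible. For every $\Lambda>0$ the function*
$$Z_\Lambda(s)=\frac12\int_0^\infty f(\mu/\Lambda^2)\,\zeta_\mu(s)\,d\mu$$
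*extends holomorphically to $\operatorname{Re}s>0$. The spectral action $\mathbf S(\Lambda):=Z_\Lambda(1)$ satisfies*
$$\mathbf S(\Lambda)\sim\sum_{k\ge0}f_k\,\mathcal V_k\,\Lambda^{d-2k}\qquad(\Lambda\to\infty).$$

This is term by term the Riemannian expansion of $\operatorname{Tr}(a\,h(P/\Lambda^2))$ for $h(x)=\int f(u)(x+u)^{-1}du=\int\hat f(t)e^{-tx}dt$. It applies to $P=D^2$ for any Dirac-type operator $D$, including gauge and Higgs fields.

To state the next result, put $l=\frac d2-1-k$ and
$$\psi_k(\mu)=\begin{cases}-\dfrac{(-\mu)^l}{l!}\log\mu,& l\in\mathbb N_0,\\[4pt] \Gamma(-l)\,\mu^{l},&\text{otherwise.}\end{cases}$$
Analytic continuation in the exponent of $t$ gives $f_k=\int f\psi_k$ for admissible $f$. The $\psi_k$ are linearly independent modulo polynomials, so any finite number of the $f_k$ can be prescribed.

**Theorem B (residues).** *Let $a$ be tame. For almost every $\mu\in\mathbb R$, and for every $\mu\in\mathbb R$ if $P$ is symmetric, $\zeta_\mu$ extends meromorphically to $\operatorname{Re}s>0$. Its poles are simple and lie in $\{1,\dots,n\}$, and*
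$$\operatorname*{Res}_{s=1}\zeta_\mu(s)=4\sum_{k+l=d/2-1}\frac{(-\mu)^l}{l!}\,\mathcal V_k .\tag{1.1}$$
*The sum is over $k,l\in\mathbb N_0$ and is empty for odd $d$. If $P$ is symmetric, there is a polynomial $p$ of degree less than $q$ such that the finite part satisfies*
$$\operatorname*{f.p.}_{s=1}\zeta_\mu(s)\sim p(\mu)+2\sum_{k\ge0}\mathcal V_k\,\psi_k(\mu)\qquad(\mu\to\infty).\tag{1.2}$$

In particular, for $P=\Box_g$ on any four-dimensional globally hyperbolic spacetime,
$$\operatorname*{Res}_{s=1}\operatorname{Tr}\big|\sqrt a\,G_0\sqrt a\big|^s=\frac1{24\pi^2}\int_M a\,\mathrm{scal}\;d\mathrm{vol}_g .$$

Let $\mathcal N$ be the space of future-directed, affinely parametrized null geodesics, modulo translation of the parameter. For any smooth spacelike Cauchy surface $S$ it is identified with $T^*S\setminus0$, and it carries the Liouville measure. Put $\ell_a(\gamma)=\frac12\int a(\gamma(u))\,du$.

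**Theorem C (Weyl law).** *Let $P$ be symmetric and $\mu\in\mathbb R$. Let $a\ge0$ be bounded, compactly supported and Riemann integrable. As $\lambda\downarrow0$,*
$$\lambda^n\,\#\{j:|\lambda_j(\mu)|>\lambda\}\longrightarrow\frac{2\operatorname{rk}E}{(2\pi)^n}\operatorname{vol}\{\gamma\in\mathcal N:\ell_a(\gamma)>1\}.$$

For a real scalar field the eigenvalues come in pairs $\pm\lambda$. Taking $a$ to be the indicator function of a relatively compact region with boundary of measure zero gives the counting law conjectured by Jones and Yazdi [JY].

Our functional differs from that of [DW]. It yields the same local invariants, but we make no claim about the $L^2$ resolvent of $P$. For non-symmetric $P$ we do not know whether exceptional values of $\mu$ occur in Theorem B. Theorem A has no exceptions.

### 1.3 Method

The spectrum of the causal propagator underlies the Sorkin–Johnston state [So], and smooth cutoffs were introduced there by Brum and Fredenhagen [BF]. We transfer $T_\mu$ to a Cauchy surface, where it becomes pseudodifferential, like the wave Gramian of control theory [DL]. There are then three difficulties.

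1. The resulting operator is not elliptic. Tameness allows us to run Seeley's construction [Se] for a sectorial model of it (§3).
2. Its symbol is nonlocal in spacetime. At $s=1$, mass averaging restores locality through a trace property like that of Melrose [Me]. We identify the coefficients on $M\times\mathbb R$, a device used in [R2] (§4).
3. Eigenvalues of non-self-adjoint operators are unstable exactly at $s=1$. For instance, $i$ times the Volterra operator has no eigenvalues, yet it is a rank one perturbation of a self-adjoint operator with eigenvalues $\pm1/((2j-1)\pi)$. We exclude this behavior on average by using subharmonicity in the complex mass (§5).

## 2. Reduction to a Cauchy surface

### 2.1 Making space compact

By [BS], $M=\mathbb R\times S$ and $g=-\beta\,dt^2+h_t$, where the level sets of $t$ are Cauchy surfaces. We may assume $\operatorname{supp}a\subset\{1<t<2\}$. Put $I=[0,2]$.

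The causal future and past of a compact neighborhood of $\operatorname{supp}a$ meet $I\times S$ in a compact set. This set lies in $I\times S_0$ for a relatively compact smooth domain $S_0$. If $S$ is not compact, double a slightly larger domain, together with its bundle, to obtain a closed manifold $\Sigma$. Otherwise take $\Sigma=S$. Extend $\beta,h_t,P$ from $I\times S_0$ to $I\times\Sigma$.

For sources near $\operatorname{supp}a$, the retarded and advanced solutions, extended by zero, solve the same Cauchy problems on $I\times\Sigma$. Thus $T_\mu$ is unchanged, and so are the null geodesics through $\operatorname{supp}a$. We work on $I\times\Sigma$ and identify $E$ with the pullback of a Hermitian bundle on $\Sigma$.

### 2.2 Operators with a parameter

We use the pseudodifferential calculus on $\Sigma$ with a parameter $m\ge m_0\ge1$ [Sh, §9]. Write $\eta=(\xi,m)$. The class $\operatorname{Op}S^k$ consists of families whose local symbols satisfy
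$$|\partial_x^\alpha\partial_\xi^{\alpha'} b|\le C|\eta|^{k-|\alpha'|}$$
and whose kernels are $O(m^{-\infty})$ in $C^\infty$ off the diagonal. Such families map $H^u$ to $H^{u-k}$ uniformly, when Sobolev norms are defined by $\nabla^*\nabla+m^2$.

Let $\Psi^k$ be the subclass with $b\sim\sum_{j\ge0}b_j$, where the *components* $b_j$ are smooth on $\eta\ne0$, homogeneous of degree $k-j$, and even in $m$. We write $\equiv$ for equality modulo $\Psi^{-\infty}$. All choices below are made smoothly in the time variables and continuously in the other parameters.

The singular values of $B\in\operatorname{Op}S^{-N}$ satisfy
$$s_j(B)\le C(m+j^{1/n})^{-N},\tag{2.1}$$
with $C$ controlled by finitely many seminorms. Let $\|B\|_\delta=(\sum s_j(B)^\delta)^{1/\delta}$ be the quasi-norm of the Schatten class $\mathcal S_\delta$. If $B\equiv0$, then $\|B\|_\delta=O(m^{-\infty})$ for every $\delta>0$.

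Let $\rho\ge0$ be a scalar symbol, homogeneous of degree $-1$. For $\sigma>0$, let $\mathcal T^\sigma$ consist of the smooth homogeneous matrix symbols all of whose derivatives are $O(\rho^{\sigma-\delta})$ on $|\eta|=1$, for every $0<\delta<\sigma$. These classes are stable under differentiation and changes of coordinates, and $\mathcal T^\sigma\mathcal T^{\sigma'}\subset\mathcal T^{\sigma+\sigma'}$. Call $B\in\Psi^{-1}$ *tame* if its principal symbol is $\rho\,\mathrm{Id}$ with $\rho\ge0$, and all its components lie in the class $\mathcal T^1$ of this $\rho$.

If $\rho\in\mathcal T^1$ and $b\in\mathcal T^\sigma$, then, extending by zero where $\rho=0$,
$$\rho^s\in\mathcal T^{\operatorname{Re}s}\quad(\operatorname{Re}s>0),\qquad b\rho^s\in\mathcal T^{\sigma+\operatorname{Re}s}\quad(\sigma+\operatorname{Re}s>0).\tag{2.2}$$
Indeed, the chain rule gives the estimates on $\{\rho>0\}$. They show that all derivatives tend to zero at $\{\rho=0\}$, so the extension is smooth. The bounds are locally uniform in $s$, so the dependence on $s$ is holomorphic.

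### 2.3 The first order system

Fix a smooth nondecreasing function $\kappa(t)$ equal to $0$ near $t=0$ and to $1$ on $[1,2]$. For $w\in\mathbb C$, the operator $P+m^2+w\kappa$ has localized causal propagator $T_{m^2+w}$.

Put $\omega=\sqrt{\beta(|\xi|_{h_t}^2+m^2)}$. Then $\beta(P+m^2)=\partial_t^2+\mathsf c\,\partial_t+\mathsf L$, where $\mathsf c$ is an endomorphism and $\mathsf L(t)\in\Psi^2$ has principal symbol $\omega^2$. Choose $\Omega(t)\in\Psi^1$ with principal symbol $\omega$. It is invertible if $m_0$ is large. With $D_t=-i\partial_t$, set
$$v=\frac12\begin{pmatrix}u+\Omega^{-1}D_tu\\u-\Omega^{-1}D_tu\end{pmatrix},\qquad \mathsf p=(1\;\;1),\qquad \iota=\frac12\begin{pmatrix}1\\-1\end{pmatrix}\Omega^{-1}\beta .$$
Then $u=\mathsf pv$, and the equation $(P+m^2+w\kappa)u=\phi$ becomes
$$D_tv=Hv-\iota\phi,\qquad H=H_0+w\kappa\,\iota\mathsf p .$$
Here $H_0\in\Psi^1$ is independent of $w$ and has principal symbol $\operatorname{diag}(\omega,-\omega)$.

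Let $U(t,t')$ be the evolution of $H$. By the energy estimate it is bounded on every $H^u$, uniformly in $m$ and locally uniformly in $w$. Duhamel's formula gives
$$(iG\phi)(t)=\int_I\mathsf p\,U(t,t')\,\iota\phi(t')\,dt' .$$
Hence $T_{m^2+w}=XY$, with $Xv=\sqrt a\,\mathsf p\,U(\cdot,0)v$ and $Y\phi=\int_IU(0,t)\iota\sqrt a\,\phi\,dt$. The operator $Y$ maps into $H^1$, so $T_{m^2+w}$ is compact. Its nonzero eigenvalues, with multiplicity, are those of
$$A=A_{m,w}:=YX=\int_IU(0,t)\,\iota\,a\,\mathsf p\,U(t,0)\,dt .\tag{2.3}$$
Since $s_j(A)=O(j^{-1/n})$, Weyl's inequality shows that $\zeta_\mu(s)$ converges for $\operatorname{Re}s>n$.

**Proposition 2.1.** *There are $W(t)\in1+\Psi^{-1}$, with parametrix $W^{-1}(t)$, and $H^\pm(t)\in\Psi^1$, with principal symbols $\pm\omega$ and evolutions $U^\pm$, such that the following hold locally uniformly in $w$.*

1. *With $U^{\rm d}=U^+\oplus U^-$, we have $U(t,t')\equiv W(t)U^{\rm d}(t,t')W^{-1}(t')$. The operator $W_0=W(0)$ is independent of $w$, and is invertible if $m_0$ is large.*
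2. *$A\equiv W_0\,(A^+\oplus(-A^-))\,W_0^{-1}$, where*
$$A^\pm=\pm\int_IU^\pm(0,t)\,\mathsf N_{\pm\pm}(t)\,U^\pm(t,0)\,dt,\qquad \mathsf N=W^{-1}\iota\,a\,\mathsf p\,W .$$
3. *$A^\pm$ is tame, and its components are polynomials in $w$. Its principal symbol $\rho_\pm$ is independent of $w$, and $\rho_\pm(x,\xi,0)=\ell_a(\gamma)$, where $\gamma$ is the null geodesic with covector $(\pm\omega,\xi)$ at $(0,x)$.*

*Proof.* (1) This is the standard decoupling [Ta]. We solve $D_tW-HW+W(H^+\oplus H^-)\equiv0$ order by order. The diagonal part of each error is absorbed into $H^\pm$. The off-diagonal part is removed by a correction to $W$, obtained by dividing by $\pm2\omega$. The recursion is local in $t$ and polynomial in $w$, so we can take $W$ independent of $w$ near $t=0$. Duhamel's formula gives the statement on $U$.

(2) Dividing repeatedly by $2\omega$, we find $Q(t)\in\Psi^{-2}$, compactly supported in $1<t<2$, with $D_tQ-H^+Q+QH^-\equiv\mathsf N_{+-}$. Then
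$$U^+(0,t)\mathsf N_{+-}U^-(t,0)\equiv D_t\big[U^+(0,t)QU^-(t,0)\big],$$
which integrates to zero. The other off-diagonal block is treated in the same way.

(3) We use Egorov's theorem. The components $b_j$ of $U^\pm(t',t)\mathsf N_{\pm\pm}(t)U^\pm(t,t')$ solve transport equations in $t'$ along the bicharacteristics of $\tau\mp\omega$. These have the form
$$\dot b_j=i[h_0,b_j]+(\text{a linear differential expression in }b_0,\dots,b_{j-1}).$$
Here $h_0$ is the degree zero component of $H^\pm$, which is independent of $w$. The other coefficients are polynomial in $w$.

The components of $\mathsf N(t)$ are linear combinations of derivatives of $a$ with smooth coefficients. By induction, so is every derivative of every $b_j$, with the derivatives of $a$ evaluated at the point $\gamma(t)$ where the bicharacteristic lies at time $t$. The principal symbol $\beta a/2\omega$ of $\pm\mathsf N_{\pm\pm}$ is scalar, so it is transported unchanged. Thus
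$$\rho_\pm=\int_I\frac{\beta a}{2\omega}\,dt\quad\text{along the bicharacteristic.}$$
On $|\eta|=1$, Hölder's inequality bounds every derivative of a component of $A^\pm$ by
$$C\int_Ia(\gamma(t))^{1-\delta}dt\le C'\rho_\pm^{1-\delta}.$$
At $m=0$ the bicharacteristics are null geodesics, and $\beta\,dt/\omega$ is the element of affine parameter. ∎

We now fix $m_0$.

## 3. A sectorial model and its zeta function

Call an operator $B$ *sectorial* if its numerical range lies in $\{|\arg z|\le\pi/8\}$. Equivalently, $\operatorname{Re}(\mathsf eB)\ge0$ for both $\mathsf e=e^{\pm3\pi i/8}$.

**Lemma 3.1.** *There are sectorial operators $B^\pm\equiv A^\pm$.*

*Proof.* Fix a sign and a value of $\mathsf e$, and put $\rho'=\rho_\pm\operatorname{Re}\mathsf e$. We construct a self-adjoint $Q_{\mathsf e}\in\Psi^{-1/2}$, with components in $\mathcal T^{1/2}$, such that $Q_{\mathsf e}^2\equiv\operatorname{Re}(\mathsf eA^\pm)$.

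Start with a self-adjoint quantization of $\sqrt{\rho'}$. At each stage the error is self-adjoint and has components in $\mathcal T^1$. If its leading component is $b$, add a self-adjoint quantization of $b/(2\sqrt{\rho'})$. By (2.2) this symbol is smooth and lies in $\mathcal T^{1/2}$. The step lowers the order of the error by one. Now sum asymptotically.

An operator $B$ is determined linearly by the two operators $\operatorname{Re}(\mathsf eB)$, which can be prescribed freely. Define $B^\pm$ by $\operatorname{Re}(\mathsf eB^\pm)=Q_{\mathsf e}^2$. ∎

Put $B=W_0(B^+\oplus(-B^-))W_0^{-1}$ and $\mathcal C=\{z:|\operatorname{Re}z|\le|\operatorname{Im}z|\}$. Then
$$\|A-B\|_\delta=O(m^{-\infty})\quad(\delta>0),\qquad \|(1-zB)^{-1}\|\le C\quad(z\in\mathcal C).\tag{3.1}$$
Let $\zeta^\flat(s)=\sum_j[\lambda_j(B)]^s$.

**Proposition 3.2.** *There are functions $c_j(s,w)$, polynomial in $w$ and meromorphic in $\operatorname{Re}s>0$, with at most simple poles, located in $n-j-2\mathbb N_0$, that have the following property. For all $\sigma,L>0$ and all large $N$,*
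$$\zeta^\flat(s)-\sum_{j<N}c_j(s,w)\,m^{n-s-j}$$
*extends holomorphically to $\operatorname{Re}s>\sigma$ and is $O(m^{-L})$, locally uniformly in $s$ and $w$.*

*Proof.* We treat the two blocks separately. In this proof $B$ denotes one of $B^\pm$, with components $b_0=\rho,b_1,\dots$

*Complex powers.* Let $\Gamma$ be the boundary of a half-disc $\{|\lambda|\le R_0,\ \operatorname{Re}\lambda\ge0\}$ with $R_0$ large. On $\Gamma$ we have $\|(\lambda-B)^{-1}\|\le C/|\lambda|$ and $|\lambda-\rho|\ge c(|\lambda|+\rho)$. For $\operatorname{Re}s>0$ put
$$B^s=\frac1{2\pi i}\int_\Gamma\lambda^s(\lambda-B)^{-1}d\lambda .$$
Then $B^1=B$. For $\operatorname{Re}s>d$ we may replace $\lambda^s$ by $\lambda^{s-d}B^d$. The integral then converges in trace norm, and Lidskii's theorem gives $\operatorname{Tr}B^s=\sum\lambda_j(B)^s$.

*Parametrix.* In a chart define
$$r_0=(\lambda-\rho)^{-1},\qquad r_j=r_0\sum_{|\alpha|+l+j'=j,\ j'<j}\frac1{\alpha!}\,\partial_\xi^\alpha b_l\,D_x^\alpha r_{j'} .$$
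Then $r_j=\sum_kd_{jk}(\lambda-\rho)^{-k-1}$ is a finite sum. Here $d_{jk}$ has degree $-k-j$ and is a sum of products of $k$ derivatives of components of $B$. So $d_{jk}\in\mathcal T^k$ for $k\ge1$, and $k=0$ occurs only for $j=0$. Derivatives of $r_j$ have the same structure. Since
$$\rho^{k-\delta}(|\lambda|+\rho)^{-k-1}\le|\lambda|^{-1-\delta},$$
every $S^{-j}$ seminorm of $r_j$ is $O(|\lambda|^{-1-\delta})$ on $\Gamma$, for every $0<\delta<1$.

Choose a partition of unity $\chi_\nu$ subordinate to charts, and cutoffs $\chi'_\nu$ equal to one near $\operatorname{supp}\chi_\nu$. Let $R_N(\lambda)=\sum_\nu\chi_\nu'\operatorname{Op}(\sum_{j<N}r_j)\chi_\nu$. The composition formula and its continuity give
$$(\lambda-B)R_N(\lambda)=1+E_N(\lambda),\qquad E_N(\lambda)=O(|\lambda|^{-1-\delta})\ \text{ in }\operatorname{Op}S^{-N}.$$

*Remainder.* The difference $R'=(\lambda-B)^{-1}-R_N(\lambda)$ has norm $O(|\lambda|^{-1-\delta})$. It also equals $-(\lambda-B)^{-1}E_N(\lambda)$. By (2.1),
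$$s_j(R')\le C|\lambda|^{-1-\delta}\min\big\{1,\ |\lambda|^{-1}(m+j^{1/n})^{-N}\big\}\le C|\lambda|^{-1-2\delta}(m+j^{1/n})^{-N\delta}.$$
Choose $\delta<\sigma/2$ and then $N$ large. It follows that $\int_\Gamma\lambda^sR'\,d\lambda$ is holomorphic in trace norm on $\operatorname{Re}s>\sigma$, and is $O(m^{-L})$. Up to this remainder,
$$B^s=\sum_{j<N}\sum_\nu\chi'_\nu\operatorname{Op}\big(b_j^{(s)}\big)\chi_\nu,\qquad b_j^{(s)}=\sum_k\binom sk d_{jk}\,\rho^{s-k}.\tag{3.2}$$

*Traces.* By (2.2), $b_j^{(s)}$ is smooth on $\eta\neq0$ and holomorphic in $\operatorname{Re}s>0$. It is homogeneous of degree $-s-j$ and even in $m$. For large $\operatorname{Re}s$, the $j$-th term of (3.2) has trace
$$m^{n-s-j}\,(2\pi)^{-n}\sum_\nu\iint\chi_\nu(x)\operatorname{tr}b_j^{(s)}(x,\xi,1)\,d\xi\,dx .$$
For $|\xi|\ge1$ write $b_j^{(s)}(x,\xi,1)=|\xi|^{-s-j}b_j^{(s)}(x,\xi/|\xi|,1/|\xi|)$, and expand in the last argument by Taylor's formula. Only even powers occur. Radial integration gives the continuation, with simple poles at $s=n-j-2l$. ∎

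Fix an arbitrary $\mu_0\le0$. For $\mu\ge\mu_0$ define $A_\mu,B_\mu,\zeta^\flat_\mu$ by taking
$$(m,w)=(\sqrt\mu,0)\ \text{ if }\mu\ge m_0^2,\qquad (m,w)=(m_0,\mu-m_0^2)\ \text{ if }\mu<m_0^2 .$$
The estimates above are uniform in $\mu\geq\mu_0$, and $A_\mu$ has the nonzero eigenvalues of $T_\mu$. For any family $F_\mu$ write
$$\mathsf M_\Lambda F=\int f(\mu/\Lambda^2)F_\mu\,d\mu .$$

## 4. The coefficients at $s=1$

**Proposition 4.1.** *Formula (1.1) holds for $\zeta_\mu^\flat$ when $\mu\ge m_0^2$, and $\zeta^\flat_\mu$ has an expansion of the form (1.2).*

*Proof.* In this proof $w=0$ and $\Lambda$ is large.

**Step 1: reduction to averages.** Write $c_j(s,0)=c_j'/(s-1)+c_j''+O(s-1)$. Here $c_j'=0$ unless $n-1-j\in2\mathbb N_0$. By Proposition 3.2,
$$\operatorname*{Res}_{s=1}\zeta^\flat_\mu=\sum_jc_j'\mu^{(n-1-j)/2},\qquad \operatorname*{f.p.}_{s=1}\zeta_\mu^\flat\sim\sum_j\Phi_j(\mu),$$
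where $\Phi_j(\mu)=(c_j''-\tfrac12c_j'\log\mu)\,\mu^{(n-1-j)/2}$.

For the rest of the proof, let $f$ be the $d$-th derivative of an arbitrary function in $C_c^\infty(0,\infty)$. Then $\mathsf M_\Lambda\Phi_j=\Lambda^{d-j}\int f\Phi_j$. It suffices to prove
$$\mathsf M_\Lambda\operatorname*{f.p.}_{s=1}\zeta^\flat\sim2\sum_kf_k\mathcal V_k\Lambda^{d-2k}.\tag{4.1}$$

Indeed, (4.1) implies that $\Phi_{2k}-2\mathcal V_k\psi_k$ and $\Phi_{2k+1}$ have vanishing $d$-th derivative. So they are polynomials. By their form, they have degree at most $(n-1)/2<q$, and only finitely many are nonzero. This gives (1.2). Comparing logarithms gives $c'_{2k}=4\mathcal V_k(-1)^l/l!$ when $l=\frac d2-1-k\in\mathbb N_0$, and $c'_j=0$ otherwise. This gives (1.1).

**Step 2: a trace property.** The derivative $\partial_\mu=(2m)^{-1}\partial_m$ preserves smooth homogeneous symbols that are even in $m$, and lowers their degree by two.

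Write an element of $\Psi^0$ as a quantization of finitely many homogeneous symbols plus a trace class remainder. Integrating by parts $d$ times in the first part shows that its $\mathsf M_\Lambda$-average is trace class and has a continuous kernel. Moreover, $\operatorname{Tr}\mathsf M_\Lambda$ is continuous on $\Psi^0$. If $Q_1,Q_2$ have total order at most zero, then
$$\operatorname{Tr}\mathsf M_\Lambda(Q_1Q_2)=\operatorname{Tr}\mathsf M_\Lambda(Q_2Q_1).\tag{4.2}$$
To see this, split each factor in the same way, with remainders of very negative order. Terms containing a remainder are cyclic for each $\mu$. In the remaining term, integration by parts gives products $\partial_\mu^kQ_1\,\partial_\mu^{d-k}Q_2$ of order less than $-n$, and these are cyclic too.

The same integration by parts in (3.2) shows that $\mathsf M_\Lambda(B^\pm)^s$ is holomorphic in trace norm for $\operatorname{Re}s>0$. So the left side of (4.1) equals
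$$\operatorname{Tr}\mathsf M_\Lambda(B^+\oplus B^-)=\operatorname{Tr}\mathsf M_\Lambda(A^+\oplus A^-)+O(\Lambda^{-\infty}).$$

The $t'$-derivative of $U^\pm(t',t)\mathsf N_{\pm\pm}(t)U^\pm(t,t')$ is a commutator with $iH^\pm(t')$. By (4.2), the evolutions in Proposition 2.1(2) can therefore be dropped under $\operatorname{Tr}\mathsf M_\Lambda$. Let $\Pi^\pm$ be the projections on the two blocks, and put
$$F^\pm(t,t')=\pm\,\mathsf p\,W(t)\,\Pi^\pm U^{\rm d}(t,t')\,W^{-1}(t')\,\iota(t').$$
Let $F^\pm(x,y)$ be the corresponding spacetime kernels with respect to $d\mathrm{vol}_g$. Using (4.2) once more,
$$\operatorname{Tr}\mathsf M_\Lambda(A^+\oplus A^-)=\int a(y)\operatorname{tr}\big(\mathsf M_\Lambda(F^++F^-)\big)(y,y)\,d\mathrm{vol}_g(y).\tag{4.3}$$
The symbol expansion of $F^\pm(t,t)\in\Psi^{-1}$ gives an expansion of the integrand in powers of $\Lambda$, uniform in $y$. It is thus enough to identify this expansion at a fixed $y\in\operatorname{supp}a$.

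**Step 3: a Hadamard expansion uniform in the mass.** In normal coordinates $(X^0,\vec X)$ at $y$, put $\omega_0=\sqrt{|\xi|^2+\mu}$ and
$$e_\mu^\pm=\int\frac{e^{\pm i(\omega_0X^0-\xi\cdot\vec X)}}{2\omega_0}\frac{d\xi}{(2\pi)^n},\qquad \tilde F^\pm=\sum_{k\le k_0}V^k(\cdot,y)\,\frac{(-\partial_\mu)^k}{k!}e_\mu^\pm .$$

Consider $P-\partial_\theta^2$ on the globally hyperbolic spacetime $(M\times\mathbb R,\ g+d\theta^2)$. Its Hadamard coefficients are the $V^k$. Indeed, the signed squared distance $\Gamma_y$ becomes $\Gamma_y-\theta^2$. This leaves $\frac12\Box\Gamma_y-\dim$ unchanged, so the transport equations for $\theta$-independent sections are the same.

We apply the Hadamard expansion ([BGP, Prop. 2.5.1], [R1, §3.1]). It says that near $(y,0)$ each Green's kernel differs from $\sum_{k\le k_0}V^kR_\pm(2k+2)$ by a $C^N$ section, where $N\to\infty$ as $k_0\to\infty$. In normal coordinates, $R_\pm(2k+2)$ is the retarded or advanced fundamental solution of the $(k+1)$-st power of the flat wave operator.

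All these distributions are supported in $|\theta|\le C|t-t(y)|$. So we can take their Fourier transforms in $\theta$ over a small neighborhood of $y$, which replaces $-\partial_\theta^2$ by $\mu=m^2$. The flat causal propagator is $-i(e^+_\mu-e^-_\mu)$, and $(-\partial_\mu)^k/k!$ turns a Green's operator into its $(k+1)$-st power. Also $iG_\mu-(F^+-F^-)$ is $O(m^{-\infty})$ in $C^\infty$, by Proposition 2.1(1).

Let $\chi$ be a cutoff with small support, equal to one near $y$. Put $u^\pm=\chi\,(F^\pm(\cdot,y)-\tilde F^\pm)$, and let $\hat u^\pm(\tau)$ be the Fourier transform in $t$. The Fourier decay of compactly supported $C^N$ sections gives
$$\|\hat u^+(\tau)-\hat u^-(\tau)\|_{C^0(\Sigma)}\le C(|\tau|+m)^{-N}.\tag{4.4}$$

**Step 4: separating frequencies.** We claim that, for large $m$,
$$\|\hat u^\pm(\tau)\|_{C^0(\Sigma)}\le C(|\tau|+m)^{-N}\qquad\text{when }\pm\tau\le0 .\tag{4.5}$$
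We treat the plus sign; the other is the same.

On $\operatorname{supp}\chi$ the vector $\partial_t$ is future timelike for the flat metric. So for $\tau\le0$ the $t$-derivative of $\omega_0X^0-\xi\cdot\vec X-t\tau$ is at least $c\,\omega_0+|\tau|$. Integration by parts in $t$ proves the bound for $\chi\tilde F^+$.

The transform of $\chi F^+(\cdot,y)$ has the form $\int Q(t)v_\tau(t)\,dt$. Here $Q(t)\in\Psi^0$ is compactly supported in $t$, the function $v_\tau$ is bounded in $H^{-n}$, and $D_tv_\tau=(H^+-\tau)v_\tau$. For $\tau\le0$ and large $m$, Gårding's inequality and ellipticity give
$$\|(H^+-\tau)^{-1}\|_{H^u\to H^u}\le\frac C{|\tau|+m},\qquad\|(H^+-\tau)^{-1}\|_{H^u\to H^{u+1}}\le C .$$
The same bounds hold for the $t$-derivatives of this inverse. By interpolation, the identity
$$\int Qv_\tau\,dt=-\int D_t\big(Q(H^+-\tau)^{-1}\big)v_\tau\,dt$$
gains half a derivative and a factor $(|\tau|+m)^{-1/2}$. Iteration and Sobolev embedding prove (4.5).

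**Step 5: evaluation.** By (4.4) and (4.5), the bound in (4.5) holds for all real $\tau$. So $u^\pm$ is continuous and $O(m^{1-N})$, and $\mathsf M_\Lambda u^\pm=O(\Lambda^{3-N})$.

After $d$ integrations by parts in $\mu$, the $\xi$-integrals defining $\mathsf M_\Lambda\partial_\mu^ke^\pm_\mu$ converge absolutely. Using $\omega_0^{-1}=\pi^{-1/2}\int_0^\infty t^{-1/2}e^{-t(|\xi|^2+\mu)}dt$, we find
$$\big(\mathsf M_\Lambda(-\partial_\mu)^k(e_\mu^++e_\mu^-)\big)(0)=\frac{2\Lambda^2}{(4\pi)^{d/2}}\int_0^\infty t^{k-d/2}\hat f(\Lambda^2t)\,dt=\frac{2f_k\Lambda^{d-2k}}{(4\pi)^{d/2}} .$$
Inserting this into (4.3) proves (4.1). ∎

## 5. From the model to the true eigenvalues

We use standard properties of Fredholm determinants [GK]. For $A-B$ of trace class put
$$\Delta(A,B;z)=\det\big[(1-zA)(1-zB)^{-1}\big].$$
This is meromorphic in $z$ and invariant under simultaneous conjugation. It satisfies $\Delta(A,B')=\Delta(A,B)\Delta(B,B')$.

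For $0<\delta\le1$ we have
$$\log|\det(1+K)|\le\sum_j\log(1+s_j(K))\le\delta^{-1}\|K\|_\delta^\delta,\tag{5.1}$$
and therefore
$$\log|\Delta(A,B;z)|\le\delta^{-1}\big(|z|\,\|(1-zB)^{-1}\|\,\|A-B\|_\delta\big)^\delta.\tag{5.2}$$
If $(1-zA)^{-1}$ is controlled as well, exchanging $A$ and $B$ gives a lower bound. Write $\langle z\rangle=1+|z|$.

**Lemma 5.1.** *Let $A,B$ have singular values $O(j^{-1/n})$ and norms at most $1/(2\epsilon_0)$. Suppose that $A-B$ is trace class and that $1-zB$ is invertible on $\mathcal C$. Put $\mathcal D=\mathcal C\cup\{|z|\le\epsilon_0\}$, let $0<\sigma<1$, and assume*
$$\mathcal I(\sigma):=\int_{\mathcal D}\big|\log|\Delta(A,B;z)|\big|\,\langle z\rangle^{-\sigma-2}\,d^2z<\infty .$$
*Then $\sum[\lambda_j(A)]^s-\sum[\lambda_j(B)]^s$ extends holomorphically to $\operatorname{Re}s>\sigma$. It is bounded there by $C\,\mathcal I(\sigma)$, where $C$ depends only on $\epsilon_0,\sigma,s$ and is locally bounded in $s$.*

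*Proof.* Put $\varphi_s(z)=\chi_1(|z|)\chi_2(z/|z|)\,[1/z]^s$. Here $\chi_1$ is smooth, vanishes near $0$, and equals one on $[\epsilon_0,\infty)$. The smooth function $\chi_2$ vanishes near $\pm i$ and equals one where $|\operatorname{Re}z|\ge\frac12|\operatorname{Im}z|$. The Laplacian $\nabla^2\varphi_s$ is supported in $\mathcal D$, is entire in $s$, and is $O(\langle z\rangle^{-\operatorname{Re}s-2})$.

Let $\mathsf E(z)=(1-z)\exp(\sum_{k=1}^nz^k/k)$. Near zero, $\log\Delta=-\sum_kz^k\operatorname{Tr}(A^k-B^k)/k$. Lidskii's theorem and analytic continuation give
$$\log|\Delta(z)|=\sum_j\log|\mathsf E(z\lambda_j(A))|-\sum_j\log|\mathsf E(z\lambda_j(B))|+\operatorname{Re}Q(z),$$
where $Q$ is a polynomial of degree at most $n$.

For $n<\operatorname{Re}s<n+1$, scaling gives $\int|\log|\mathsf E(z\lambda)||\,|z|^{-\operatorname{Re}s-2}d^2z=C|\lambda|^{\operatorname{Re}s}$. So we can apply Green's formula term by term, with no contribution from infinity:
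$$\sum_j\varphi_s\big(1/\lambda_j(A)\big)-\sum_j[\lambda_j(B)]^s=\frac1{2\pi}\int\log|\Delta|\;\nabla^2\varphi_s\,d^2z .$$
The right side has the required extension and bound.

It remains to control the eigenvalues of $A$ for which $1/\lambda$ lies in the narrower cone $|\operatorname{Re}z|\le\frac12|\operatorname{Im}z|$. The function $\Delta$ has no poles in $\mathcal C$. Pair $\nabla^2\log|\Delta|$ with a rescaled nonnegative bump function supported in $\mathcal C$. This bounds the number of these eigenvalues with $R\le1/|\lambda|\le2R$ by
$$CR^{-2}\int_{\mathcal C\cap\{R/2\le|z|\le4R\}}\big|\log|\Delta|\big|\,d^2z .$$
Summing over dyadic $R\ge\epsilon_0$, we get $\sum|\lambda|^\sigma\le C\mathcal I(\sigma)$ for these eigenvalues. ∎

Write $\Delta_\mu(z)=\Delta(A_\mu,B_\mu;z)$, and let $\mathcal I_\mu(\sigma)$ be the corresponding integral. One value of $\epsilon_0$ works for all $\mu\ge\mu_0$. On $|z|\le\epsilon_0$, (5.2) gives $|\log|\Delta_\mu||\le C\|A_\mu-B_\mu\|_1$.

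Suppose $P$ is symmetric. Then $T_\mu$ is self-adjoint, so
$$(1-zA_\mu)^{-1}=1+zY(1-zT_\mu)^{-1}X=O(\langle z\rangle)\quad\text{on }\mathcal C .$$
By (3.1) and (5.2), $|\log|\Delta_\mu(z)||\le C_{\delta,L}\langle z\rangle^{2\delta}\langle\mu\rangle^{-L}$ there. Hence, in the symmetric case,
$$\mathcal I_\mu(\sigma)=O(\langle\mu\rangle^{-\infty})\qquad\text{for all }\mu\ge\mu_0,\ 0<\sigma<1.\tag{5.3}$$

For general $P$ we have no bound on $(1-zA_\mu)^{-1}$. The next proposition replaces it.

**Proposition 5.2.** *For any $P$ and any $0<\delta\le1$ there is $C$ such that*
$$\int_{\mu_0}^R\big|\log|\Delta_\mu(z)|\big|\,d\mu\le CR^C\langle z\rangle^{2\delta}\qquad(z\in\mathcal C,\ R\ge1).$$

*Proof.* We use the entire family $A(w)=A_{m_0,w}$ on $\mathcal H=L^2(\Sigma;E\oplus E)$, with evolution $U_w$. In this proof "real $w$" means $w\ge\mu_0-m_0^2$, and then $\mu=m_0^2+w$. Constants may depend on $\delta$.

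**Step 1: real $w$.** For $w\ge0$ and a solution of $(P+m_0^2+w\kappa)u=0$, consider the energy
$$\mathsf h=\|\partial_tu\|^2+(\mathsf L'u,u)+(1+w\kappa)(\beta u,u).$$
Here $\mathsf L'(t)$ is a positive self-adjoint differential operator with principal symbol $\beta|\xi|^2_{h_t}$. We have
$$|\mathsf h'|\le\Big(C+\frac{w\kappa'}{1+w\kappa}\Big)\mathsf h .$$
Gronwall's inequality gives $\|U_w(t,t')\|\le C\langle w\rangle^C$ for real $w$.

Both $A(w)$ and $A_\mu$ represent the map $u\mapsto iG_\mu(au)$ on solutions of $(P+\mu)u=0$ over $[1,2]\times\Sigma$. For $w\le0$ they are equal. For $w>0$ the two systems of coordinates are related by evolving from $0$ to $1$, replacing $\Omega_{m_0}$ by $\Omega_{\sqrt\mu}$, and evolving back. Hence $A(w)=S_wA_\mu S_w^{-1}$ with $\|S_w^{\pm1}\|\le C\langle w\rangle^C$.

Put $\hat B(w)=S_wB_\mu S_w^{-1}$. For real $w$ and $z\in\mathcal C$,
$$\Delta_\mu(z)=\Delta(A(w),\hat B(w);z),\qquad\|(1-z\hat B(w))^{-1}\|+\|A(w)-\hat B(w)\|_\delta\le C\langle w\rangle^C.\tag{5.4}$$

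**Step 2: a Volterra representation.** Put
$$b(t)=i\kappa\,U_0(0,t)\,\iota\mathsf p\,U_0(t,0),\qquad\nu(t)=U_0(0,t)\,\iota a\mathsf p\,U_0(t,0).$$
Then $U_w(t,0)=U_0(t,0)\Xi(t)$, where $\Xi'=wb\,\Xi$ and $\Xi(0)=1$. Thus $A(w)=\int_I\Xi^{-1}\nu\,\Xi\,dt$. On $L^2(I;\mathcal H)$ define
$$\mathsf K_1\phi(t)=\int_0^tb(t')\phi(t')\,dt',\qquad\mathsf K_2\phi(t)=-b(t)\int_t^2\phi(t')\,dt' .$$
These Volterra operators are quasinilpotent. Since $b(t)$ gains a derivative, each factors through the tensor product of integration on $I$ with $\langle D\rangle^{-1}:=(1+\nabla^*\nabla)^{-1/2}$. So both lie in $\mathcal S_d$.

The integral equations for $\Xi$ and $\Xi^{-1}$ give
$$\Xi(\cdot)v=(1-w\mathsf K_1)^{-1}v,\qquad\int_I\Xi^{-1}\phi\,dt=\int_I(1-w\mathsf K_2)^{-1}\phi\,dt,$$
where $v\in\mathcal H$ is regarded as a constant function. Therefore
$$A(w)=\mathsf X(1-\mathbb K)^{-1}\mathsf Y,\qquad\mathbb K=\begin{pmatrix}w\mathsf K_2&\nu\\0&w\mathsf K_1\end{pmatrix},$$
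with $\mathsf Yv=(0,v)$ and $\mathsf X(\phi_1,\phi_2)=\int_I\phi_1$.

The operator $\mathbb K$ is quasinilpotent. Every term of $\mathbb K^N$ contains at least $N-1$ factors $\mathsf K_i$. Choose $N$ with $d/(N-1)\le\delta$. Then $\mathbb K^N$ is a polynomial in $w$ with coefficients in $\mathcal S_\delta$. With $\mathbb G=\sum_{k<2N}\mathbb K^k$ we have
$$A(w)=A_N(w)+\mathsf X\mathbb K^N(1-\mathbb K^{2N})^{-1}\mathbb K^N\mathbb G\,\mathsf Y,\qquad A_N(w)=\mathsf X\mathbb G\mathsf Y.\tag{5.5}$$

For real $w$, Step 1 and variation of constants bound $(1-\mathbb K)^{-1}$ polynomially. The last term of (5.5) equals $\mathsf X\mathbb K^{2N}(1-\mathbb K)^{-1}\mathsf Y$, so
$$\|A(w)-A_N(w)\|_\delta\le C\langle w\rangle^C\qquad(w\text{ real}).\tag{5.6}$$

**Step 3: a holomorphic model.** Choose $N'$ with $N'\delta>n$. By Proposition 2.1(3), there are polynomials $\tilde A^\pm(w)$ that agree with $A^\pm(w)$ modulo $\Psi^{-N'}$.

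Stop the recursion of Lemma 3.1 after finitely many steps. Since $\rho_\pm$ is independent of $w$, this gives self-adjoint operators $Q(w)$, polynomial in $\operatorname{Re}w$ and $\operatorname{Im}w$, with $\operatorname{Re}(\mathsf e\tilde A^\pm(w))-Q(w)^2\in\Psi^{-N'}$. A polynomial with values in a vector subspace has its coefficients in that subspace. Hence, at $m=m_0$,
$$\operatorname{Re}(\mathsf e\tilde A^\pm(w))\ge-C\langle w\rangle^C\langle D\rangle^{-N'} .$$

For $r\ge1$ and a suitable constant $C'$, the operators $\tilde B^\pm(w)=\tilde A^\pm(w)+C'r^C\langle D\rangle^{-N'}$ are therefore sectorial for all complex $|w|\le r$. Put $\tilde B=W_0(\tilde B^+\oplus(-\tilde B^-))W_0^{-1}$.

By (5.5) and Proposition 2.1(2), the polynomial $A_N-W_0(\tilde A^+\oplus(-\tilde A^-))W_0^{-1}$ takes values in $\mathcal S_\delta$. So its coefficients lie in $\mathcal S_\delta$. For $|w|\le r$ and $z\in\mathcal C$ we obtain
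$$\|(1-z\tilde B(w))^{-1}\|\le C,\qquad\|A_N(w)-\tilde B(w)\|_\delta\le Cr^C.\tag{5.7}$$

**Step 4: an upper bound for complex $w$.** Fix $z\in\mathcal C$. The function $\mathcal F(w)=\Delta(A(w),\tilde B(w);z)$ is holomorphic in $|w|<r$. Put $\mathcal R=z(1-z\tilde B)^{-1}$. Since $\mathbb K^{2N}$ is quasinilpotent and trace class, $\det(1-\mathbb K^{2N})=1$. By (5.5) and Schur's formula,
$$\mathcal F(w)=\det\begin{pmatrix}1-\mathcal R(A_N-\tilde B)&\mathcal R\,\mathsf X\mathbb K^N\\ \mathbb K^N\mathbb G\,\mathsf Y&1-\mathbb K^{2N}\end{pmatrix}.$$
The inverse of $1-\mathbb K^{2N}$, which can be exponentially large, no longer appears. By (5.1) and (5.7),
$$\log|\mathcal F(w)|\le\Theta:=C_1r^{C_1}\langle z\rangle^\delta\qquad(|w|<r),\tag{5.8}$$
with $C_1\ge1$ independent of $r$ and $z$.

For real $w$ with $|w|<r$ we have $\mathcal F(w)=\Delta_\mu(z)\,\Delta(\hat B(w),\tilde B(w);z)$. By (5.4), (5.6) and (5.7), we can apply (5.2) in both directions to the last factor. After enlarging $C_1$,
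$$\big|\log|\mathcal F(w)/\Delta_\mu(z)|\big|\le\Theta .\tag{5.9}$$

**Step 5: propagating a lower bound from large mass.** Put $\epsilon=\delta/(C_1+1)$ and $r=r_0(R+\langle z\rangle^\epsilon)$, with $r_0$ a large constant. Then $|z|\le r^{1/\epsilon}$. At $w=r/2$, (3.1) gives $|z|\,\|A_\mu-B_\mu\|_1=O(r^{-1})$. So $|\Delta_\mu(z)-1|\le\frac12$ there if $r_0$ is large. By (5.9), $\log|\mathcal F(r/2)|\ge-2\Theta$.

Every nonnegative superharmonic function $u$ on the unit disc satisfies
$$\int_{-1/2}^{1/2}u(x)\,dx\le Cu(1/2).$$
By the Riesz representation, it suffices to check this for positive harmonic functions and for Green's functions. For the former, and for poles of modulus at least $3/4$, it is Harnack's inequality. For the remaining poles, the left side is bounded above and $u(1/2)$ is bounded below.

Apply this to $u(x)=\Theta-\log|\mathcal F(rx)|$, which is nonnegative by (5.8). We get
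$$\int_{-r/2}^{r/2}\big|\log|\mathcal F(w)|\big|\,dw\le Cr\Theta\le CR^{C_1+1}\langle z\rangle^{2\delta}.$$
For large $r_0$ the interval contains $[\mu_0-m_0^2,\,R-m_0^2]$. Now (5.9) finishes the proof. ∎

**Corollary 5.3.** *For any $P$ and $0<\sigma<1$, the function $\mu\mapsto\mathcal I_\mu(\sigma)$ is locally integrable, and*
$$\int|f(\mu/\Lambda^2)|\,\mathcal I_\mu(\sigma)\,d\mu=O(\Lambda^{-\infty})\qquad(\Lambda\to\infty).$$

*Proof.* Local integrability follows from Proposition 5.2 with $\delta=\sigma/4$. For the second claim, fix $L$ and split the $z$-integral at $|z|=\Lambda^L$. On $|z|\le\Lambda^L$, (3.1) gives $\Delta_\mu(z)=1+O(\Lambda^{-\infty})$, because $\mu$ is comparable to $\Lambda^2$. By Proposition 5.2, the region $|z|\ge\Lambda^L$ contributes $O(\Lambda^{2C-L\sigma/2})$, with $C$ independent of $L$. Since $L$ is arbitrary, the claim follows. ∎

## 6. Proofs of the theorems

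**The residues of the model are polynomials in $\mu$.** Let $s_0\in\{1,\dots,n\}$. By Proposition 3.2, the residue of $\zeta^\flat$ at $s_0$ is a polynomial $p_{s_0}(m^2,w)$, of degree at most $(n-s_0)/2<q$ in $m^2$.

For fixed $w\ge0$, compare the model for $(m_0,w)$ with $\hat B(w)$. Their difference lies in every $\mathcal S_\delta$, and both have bounded resolvents on $\mathcal C$. By (5.2) and Lemma 5.1, their zeta functions have the same residues. Thus $p_{s_0}(m_0^2,w)=p_{s_0}(m_0^2+w,0)$ for $w\ge0$, and hence for all $w$.

Consequently, for all $\mu\ge\mu_0$, the residue of $\zeta^\flat_\mu$ at $s_0$ is the polynomial $p_{s_0}(\mu,0)$, of degree less than $q$. By Proposition 4.1, $p_1(\mu,0)$ is the right side of (1.1).

**Proof of Theorem A.** An admissible $f$ annihilates these polynomials. So $\mathsf M_\Lambda\zeta^\flat$ is holomorphic in $\operatorname{Re}s>0$, and its value at $1$ is $\mathsf M_\Lambda\operatorname{f.p.}_{s=1}\zeta^\flat$. Since $\mathsf M_\Lambda\psi_k=f_k\Lambda^{d-2k}$, Proposition 4.1 shows that this value has the expansion $2\sum f_k\mathcal V_k\Lambda^{d-2k}$.

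By Lemma 5.1 and Corollary 5.3, $\mathsf M_\Lambda(\zeta-\zeta^\flat)$ extends holomorphically to $\operatorname{Re}s>0$, and its value at $1$ is $O(\Lambda^{-\infty})$. ∎

**Proof of Theorem B.** By Corollary 5.3, for almost every $\mu\ge\mu_0$ the integral $\mathcal I_\mu(1/k)$ is finite for all integers $k\ge2$. In the symmetric case, (5.3) gives this for every $\mu\ge\mu_0$. For such $\mu$, Lemma 5.1 shows that $\zeta_\mu-\zeta^\flat_\mu$ is holomorphic in $\operatorname{Re}s>0$. Since $\mu_0$ was arbitrary, this proves the continuation and (1.1).

In the symmetric case the difference at $s=1$ is $O(\mu^{-\infty})$ by (5.3), so Proposition 4.1 gives (1.2). ∎

**Proof of Theorem C.** First let $a$ be tame. Only the term $b_0^{(s)}=\rho_\pm^s$ of (3.2) has a pole at $s=n$. Since $\ell_a$ is homogeneous of degree $-1$ in $\xi$,
$$\operatorname{vol}\{\ell_a>1\}=\frac1n\int_{|\xi|=1}\ell_a^n .\tag{6.1}$$
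Also $\rho_-(x,\xi,0)=\rho_+(x,-\xi,0)$. By Proposition 2.1(3),
$$\operatorname*{Res}_{s=n}\zeta_\mu=\frac{2n\operatorname{rk}E}{(2\pi)^n}\operatorname{vol}\{\ell_a>1\}.$$
There is no other pole on $\operatorname{Re}s=n$, so the Wiener–Ikehara theorem gives the result.

Now let $a$ be Riemann integrable, and let $\chi_\nu$ be a fine tame partition of unity. Put
$$a_-=\sum_\nu\Big(\inf_{\operatorname{supp}\chi_\nu}a\Big)\chi_\nu,\qquad a_+=\sum_\nu\Big(\sup_{\operatorname{supp}\chi_\nu}a\Big)\chi_\nu .$$
These weights are tame, uniformly bounded, and supported in a fixed compact set. They satisfy $a_-\le a\le a_+$, and $\|a_+-a_-\|_{L^1}\to0$ as the partition is refined.

If $0\le a\le a'$, then $T_\mu^{(a)}=c\,T_\mu^{(a')}c$ for a function $0\le c\le1$. So the singular values are monotone in the weight, and the counting function for $a$ lies between those for $a_-$ and $a_+$.

Finally, the null geodesic flow acts by diffeomorphisms of the cosphere bundle. Hence
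$$\int_{|\xi|=1}(\ell_{a_+}-\ell_{a_-})\le C\|a_+-a_-\|_{L^1}.$$
By (6.1), the constants for $a_\pm$ converge to the constant for $a$. ∎
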